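\documentclass[preprint,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\T}{\mathsf T}
\newcommand{\typea}{6\mathrm a}
\biboptions{sort&compress}

\begin{document}
\begin{frontmatter}
\title{$A_2$-coordinates, a three-term parity check, and extremal strongly
$6$-modular lattices of ranks $20$ and $28$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Teixeira recently constructed extremal strongly $6$-modular lattices $L_5$
and $L_7$ of type $\typea$ and ranks $20$ and $28$.  We give a shorter proof
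of his theorem.  In coordinates adapted to its $A_2$-frame, each lattice is
defined by one congruence between two Gaussian vectors.  For a short lattice
vector, this congruence implies a three-term parity check on a cycle of
length $5$ or $7$.  The minima $6$ and $8$ then follow together from a count
along one arc of the cycle.  The proof needs no tables and no machine
computation.
\end{abstract}
\end{frontmatter}

\section{Introduction}
The minimum of the Coxeter--Todd lattice is easy to read from its description
by the hexacode \cite{ConwaySloane83,ConwaySloane99}.  The norm is a sum of
six local norms, one for each copy of $A_2$, and the code forces enough of
them to be nonzero.  Bachoc \cite{Bachoc97} built other modular lattices from
codes in this way.  We show that an argument of the same kind applies to the
lattices $L_5$ and $L_7$ of Teixeira \cite{Teixeira26}, whose definition is
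recalled in Section~\ref{sec:glue}.

Let $L$ be an even positive-definite lattice with dual $L^\#$.  It is
\emph{strongly $6$-modular} if, for each divisor $d$ of $6$, the partial dual
$L^{\#,d}=L^\#\cap d^{-1}L$ satisfies $\sqrt d\,L^{\#,d}\cong L$.  Such a
lattice obeys
\begin{equation}\label{eq:bound}
 \min L\le 2+2\lfloor \dim L/8\rfloor
\end{equation}
by \cite{Quebbemann97,RainsSloane98}, and it is \emph{extremal} when equality
holds.  If $\dim L\equiv4\pmod 8$, it has \emph{type $\typea$} when the form
$3\langle\ ,\ \rangle\bmod3$ on the $3$-part of $L^\#/L$ has square
determinant.  This is the convention of \cite{Catalogue,Juergens15}, as
stated in \cite[Section~3]{Teixeira26}.

We denote by $A_2(4)$ the plane lattice with Gram matrix
$\left(\begin{smallmatrix}8&4\\4&8\end{smallmatrix}\right)$.  An
\emph{$A_2(4)^n$-frame} of $L$ is a sublattice of finite index that is an
orthogonal sum of $n$ blocks isometric to $A_2(4)$.  It is \emph{transitive}
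if the automorphisms of $L$ preserving it permute the blocks transitively.

\begin{theorem}[Teixeira {\cite[Theorem~1.1]{Teixeira26}}]\label{thm:main}
For $\ell=5$ and $\ell=7$, the lattice $L_\ell$ of rank $4\ell$ is even,
strongly $6$-modular and of type $\typea$.  It has a transitive
$A_2(4)^{2\ell}$-frame, and
\[
 \det L_\ell=6^{2\ell},\qquad \min L_\ell=\ell+1.
\]
Thus $L_5$ and $L_7$ are extremal, with minima $6$ and $8$.
\end{theorem}

Nebe \cite{Nebe21} classified the extremal strongly $6$-modular lattices of
rank $16$ by computer.  Theorem~\ref{thm:main} settled the existence question
for type $\typea$ in ranks $20$ and $28$, which had been open in the
catalogue \cite{Catalogue}.  The proof in \cite{Teixeira26} is the only
earlier one known to us, and its main part concerns the minimum.  It
describes a lattice vector by an input $v$ modulo $8$.  To inputs with
entries $0,\pm1$ it attaches a carry modulo $2$, and it estimates their norms
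by a cost table and a case analysis on the binary weight of $v$.  Even
inputs, and inputs with one entry $\pm2$, require further lemmas.

We make two changes.  First, we choose coordinates in which the carry is the
residue of an actual coordinate $p$ of the lattice vector.  Position $j$ then
contributes at least $\frac32|p_j|^2$ to the norm, whatever the size of the
entries.  This removes the cost table and the lemmas on larger entries.
Second, we sort short vectors by $p$ instead of $v$, and reorder the
positions so that both ranks satisfy the same three-term parity check.  One
inequality, \eqref{eq:count}, then replaces the case analysis on weights.

The lattices, their frames, and the similarities of Section~\ref{sec:frames}
are Teixeira's.  So is the idea of recovering $v$ from the carry:
Lemma~\ref{lem:check} is a reordered form of his carry inversion
\cite[Lemma~5.1]{Teixeira26}, extended to entries of any size.  He also
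observed that for $\ell=7$ its reduction modulo $1+i$ is a boundary map on a
cycle.  Passing from one half of a double circulant code to the other is a
standard device in coding theory.  All the facts we need are proved below;
the bound \eqref{eq:bound} serves only to define extremality.

Section~\ref{sec:glue} introduces the coordinates, and
Section~\ref{sec:frames} proves everything except the minimum.
Section~\ref{sec:local} contains the parity check and the local bound, which
Section~\ref{sec:minima} combines.

\section{The cyclic glue in $A_2$-coordinates}\label{sec:glue}
Throughout, $\ell\in\{5,7\}$ and $\pi=1+i$.  A Gaussian integer is
\emph{even} if $\pi$ divides it, and \emph{odd} otherwise.  Note that
$i\equiv1\pmod\pi$, and that a product of two even numbers is divisible by
$2$.  Put
\[
 R=\Z[i][x]/(x^\ell-1),\qquad J=1+x+\dots+x^{\ell-1}.
\]
A bar denotes the involution $i\mapsto-i$, $x\mapsto x^{-1}$, and $\ct$
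denotes the constant term.  We have $aJ=a(1)J$ for $a\in R$.  Set
\[
 y=x\quad(\ell=5),\qquad y=x^5\quad(\ell=7).
\]
The powers of $y$ are the powers of $x$ in some order, and we always index
coefficients by $a=\sum_{j\in\Z/\ell}a_jy^j$.

Following \cite{Teixeira26}, let
\begin{gather*}
 k=J-1-\bar\pi x-\pi x^{-1}=ix+x^2+\dots+x^{\ell-2}-ix^{\ell-1},\\
 b=3+i+2\bar\pi k,\qquad c=k^2+k+2,\qquad
 H=\begin{pmatrix}8&b\\ \bar b&c\end{pmatrix}.
\end{gather*}
Note that $\bar k=k$.  The lattice $L_\ell$ is $R^2$ with the bilinear form
$\re\ct(\bar z^{\T}Hw)$.  The norm of $z$ is its product with itself, written
$Q(z)$.

\begin{lemma}\label{lem:model}
The lattice $L_\ell$ is isometric to
\begin{equation}\label{eq:model}
 L=\{(t,v)\in R^2:\ t\equiv(k+i)v\pmod{2\pi}\}
\end{equation}
with the form
\[
 \langle z,w\rangle=\re\ct(\bar z^{\T}Gw),\qquad
 G=\begin{pmatrix}1&1/2\\1/2&1\end{pmatrix}.
\]
It is even, contains a vector of norm $\ell+1$, and satisfies
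$\langle\pi L,L\rangle\subseteq2\Z$.  Moreover $c\in\pi R$.
\end{lemma}
\begin{proof}
Let $B=\left(\begin{smallmatrix}2\pi&k+i\\0&1\end{smallmatrix}\right)$.  Then
$L=BR^2$, and $\bar B^{\T}GB=H$ because
\[
 2\bar\pi\cdot2\pi=8,\qquad \bar\pi(2k+2i+1)=b,\qquad (k-i)(k+i)+k+1=c.
\]
So $B$ is an isometry from $L_\ell$ onto $L$, and it commutes with
multiplication by $\pi$.

The form on $L_\ell$ is integral since $H$ has entries in $R$.  The vectors
$(\mu,0)$ and $(0,\mu)$, with $\mu\in\{x^j,ix^j\}$, form a $\Z$-basis.  Their
norms are $8$ and $\ct(c)=\ct(k\bar k)+2=\ell+1$, so the lattice is even.
Modulo $\pi$ we have $k\equiv J-1$, hence
$c\equiv(J-1)J=(\ell-1)J\equiv0$.  Also $b\in\pi R$.  Thus $\bar\pi H$ has
entries in $2R$, which gives $\langle\pi L,L\rangle\subseteq2\Z$.
\end{proof}

From now on we work with $L$.  Its norm is a sum over the $\ell$ positions:
\begin{equation}\label{eq:norm}
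 Q(t,v)=\sum_jn_j,\qquad
 n_j=|t_j|^2+\re(\bar t_jv_j)+|v_j|^2
    =\tfrac34|t_j|^2+\bigl|v_j+\tfrac12t_j\bigr|^2.
\end{equation}
Each $n_j$ is a nonnegative integer, and it vanishes only if $t_j=v_j=0$.
Multiplications by $i$, $x$ and $y$ are automorphisms of $L$.

\section{Frames and partial dualities}\label{sec:frames}
\begin{proposition}\label{prop:structure}
The lattice $L$ has determinant $6^{2\ell}$ and is strongly $6$-modular of
type $\typea$.  The sublattice $\mathcal F=2\pi R^2$ is a transitive
$A_2(4)^{2\ell}$-frame.
\end{proposition}
\begin{proof}
The ambient lattice $R^2$ is the orthogonal sum of the $2\ell$ planes
$\mu\Z^2$, $\mu\in\{x^j,ix^j\}$, each with Gram matrix $G$.  Hence
$\mathcal F$ is an orthogonal sum of $2\ell$ blocks with Gram matrix $8G$,
and multiplications by $i$ and $x$ permute these blocks transitively.  Since
$[R^2:L]=|R/2\pi R|=8^\ell$, we get
\[
 \det L=8^{2\ell}(3/4)^{2\ell}=6^{2\ell}.
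\]
The index of $\mathcal F$ in $L$ is a power of $2$, so the two lattices have
the same ternary discriminant form.  For $\mathcal F$ it is a sum of $2\ell$
copies of one nondegenerate form of rank one, and its determinant is a
square.

Let $d\in\{2,3,6\}$.  For strong modularity it suffices to find a $\Z$-linear
map $\Phi_d\colon L\to L$ that multiplies norms by $d$ and satisfies
$\langle\Phi_dL,L\rangle\subseteq d\Z$.  Indeed, $d^{-1}\Phi_dL$ is then a
sublattice of $L^{\#,d}$ of determinant $d^{-4\ell}\det L$.  The group
$L^{\#,d}/L$ is the $d$-torsion of a group of order $6^{2\ell}$, so it has
order at most $d^{2\ell}$, and $\det L^{\#,d}\ge d^{-4\ell}\det L$.  Therefore
$L^{\#,d}=d^{-1}\Phi_dL$, and $\sqrt d\,L^{\#,d}\cong L$.

By Lemma~\ref{lem:model}, we may take $\Phi_2z=\pi z$.  For $d=3$ put
\[
 \Phi_3z=A\bar z,\qquad A=\begin{pmatrix}-1&-2\\2&1\end{pmatrix}.
\]
If $(t,v)\in L$, then $\bar t\equiv(k-i)\bar v\pmod{2\pi}$, so
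\[
 (k+i)(2\bar t+\bar v)+(\bar t+2\bar v)\equiv2c\bar v\equiv0\pmod{2\pi}.
\]
Thus $\Phi_3L\subseteq L$.  Conjugation preserves the form on $R^2$, and
\[
 A^{\T}GA=3G,\qquad
 A^{\T}G=\frac32\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
So $\Phi_3$ multiplies norms by $3$, and
$\langle\Phi_3L,L\rangle\subseteq\frac32\Z\cap\Z=3\Z$.  Finally take
$\Phi_6=\Phi_2\Phi_3$.  For $z,w\in L$, the number
$\langle\pi\Phi_3z,w\rangle=\langle\Phi_3z,\bar\pi w\rangle$ is divisible by
both $2$ and $3$.
\end{proof}

\section{The parity check and the local bound}\label{sec:local}
Let $\eta=i$ for $\ell=5$, and $\eta=1$ for $\ell=7$.

\begin{lemma}[Parity check]\label{lem:check}
Let $(t,v)\in L$, and suppose that some coefficient of $t$ is zero.  Then
$t=\bar\pi p$ with $p\in R$.  If $m$ is the number of odd coefficients of
$p$, then for every $j$
\begin{equation}\label{eq:check}
 \eta v_j\equiv p_{j-1}+ip_{j+1}+\pi(p_{j-2}+m)\pmod2.
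\end{equation}
In particular, $v_j\equiv p_{j-1}+p_{j+1}\pmod\pi$.
\end{lemma}
\begin{proof}
Put $\lambda=1+x+ix^{-1}$ and $s=v(1)$.  Since $k+i=J-\bar\pi\lambda$, the
congruence in \eqref{eq:model} reads
\begin{equation}\label{eq:glue}
 t\equiv sJ-\bar\pi\lambda v\pmod{2\pi}.
\end{equation}
All coefficients of $t$ are thus congruent to $s$ modulo $\pi$.  One of them
is zero, so $s$ is even and $t=\bar\pi p$ with $p\in R$.  Setting $x=1$ in
\eqref{eq:glue} gives $\bar\pi p(1)\equiv\ell s\equiv s\pmod2$.  As
$p(1)\equiv m\pmod\pi$, we obtain $s\equiv m\pi\pmod 2$.

Now let $g=y+iy^{-1}+\pi y^2$.  Then $gJ=2\pi J$, and
\begin{align*}
 \ell=5:\quad g\lambda&=(x+\pi x^2+ix^4)\lambda
   =2i+ix+(2+i)x^2+ix^3+ix^4,\\
 \ell=7:\quad g\lambda&=(ix^2+\pi x^3+x^5)\lambda
   =-x+(2i-1)x^2+(2i+1)(x^3+x^4)+x^5+x^6.
\end{align*}
In both cases $g\lambda\equiv\eta(J+1)\pmod2$.  Multiplying \eqref{eq:glue}
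by $g$ and cancelling $\bar\pi$, we find
\[
 gp\equiv g\lambda v\equiv\eta sJ+\eta v\equiv m\pi J+\eta v\pmod2.
\]
The coefficient of $y^j$ gives \eqref{eq:check}.
\end{proof}

\begin{lemma}[Local bound]\label{lem:local}
Let $t=\bar\pi p$ with $p\in R$, and let $n_j$ be as in \eqref{eq:norm}.
\begin{enumerate}
\item[(i)] If $p_j$ is odd, then $n_j\ge2$.
\item[(ii)] If $p_j$ is even, then $n_j$ is at least the sum of the following
charges: $4$ or $2$ if both or exactly one of $p_j,v_j$ is even and nonzero,
and a further $1$ if $v_j$ is odd.
\item[(iii)] If $p_j$ and $v_j$ are even and $p_j\ne0$, then $n_j\ge4$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:norm}, $n_j$ is an integer with $n_j\ge\frac32|p_j|^2$.  This
proves (i), and gives $n_j\ge3$ when $p_j$ is even and nonzero.  If $v_j$ is
even, then $\pi$ divides both $t_j$ and $v_j$, so $n_j$ is even.  This proves
(iii), and hence (ii) for $p_j\ne0$.  For $p_j=0$, part (ii) follows from
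$n_j=|v_j|^2$.
\end{proof}

\section{The two minima}\label{sec:minima}
\begin{proposition}\label{prop:minimum}
The minimum of $L$ is $\ell+1$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:model}, $L$ is even and has a vector of norm $\ell+1$.  So
we must exclude a nonzero $z=(t,v)\in L$ with
\[
 Q(z)\le\ell-1\le6.
\]
For such a vector some $n_j$ vanishes, and Lemma~\ref{lem:check} applies.
Let $p$ and $m$ be as in that lemma.  We may shift the indices cyclically,
by multiplying $z$ by a power of $y$.

\smallskip
\emph{Suppose that $m=0$.}  Then \eqref{eq:check} becomes
$\eta v_j\equiv p_{j-1}+ip_{j+1}\pmod2$, so every $v_j$ is even.  By
Lemma~\ref{lem:local}(iii), $p$ has at most one nonzero coefficient, and we
may assume that $p_j=0$ for $j\ne0$.  If $2\nmid p_0$, then $v_1$ and
$v_{-1}$ are nonzero, and $Q(z)\ge4+2+2$.  Hence $p$ and $v$ lie in $2R$.
Now $4$ divides every $n_j$, so $z$ is supported at a single position $j$.
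There \eqref{eq:model} gives $iv_j\equiv t_j\equiv0\pmod{2\pi}$.  Thus
$z\in\mathcal F$ and $Q(z)\ge8$, a contradiction.

\smallskip
\emph{Suppose that $m\ge1$.}  Lemma~\ref{lem:local}(i) gives $2m\le\ell-1$.
The $m$ odd coefficients of $p$ cut the other $\ell-m$ into at most $m$ arcs
of the cycle $\Z/\ell$.  A longest arc therefore has length
$d\ge(\ell-m)/m>1$.  Shift it to the positions $1,\dots,d$, so that
\[
 p_0,\ p_{d+1}\ \text{are odd},\qquad p_1,\dots,p_d\ \text{are even}.
\]
By the last assertion of Lemma~\ref{lem:check}, $v_1$ and $v_d$ are odd, and
$v_2,\dots,v_{d-1}$ are even.  Let $e$ be the number of nonzero terms in the
list of even numbers
\[
 p_1,\dots,p_d,\ v_2,\dots,v_{d-1}.
\]
Lemma~\ref{lem:local} gives $Q(z)\ge2m+2+2e$, whence
\begin{equation}\label{eq:count}
 m+e\le\frac{\ell-3}2\le2.
\end{equation}
On the other hand, suppose that $2\le j\le d-1$ and $p_{j-2}+m$ is odd.  Then
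\eqref{eq:check} shows that the three terms $p_{j-1},v_j,p_{j+1}$ of the list
are not all zero.

If $m=2$, then $\ell=7$ and $d\ge3$.  Taking $j=2$ gives $e\ge1$.  If $m=1$,
then $d=\ell-1$.  We may take $j=3$, and for $\ell=7$ also $j=4$.  The
triples $(p_2,v_3,p_4)$ and $(p_3,v_4,p_5)$ share no term, so
$e\ge(\ell-3)/2$.  Both cases contradict \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:model}, $L_\ell$ is even and isometric to $L$.  Its
determinant, strong modularity, type and frame are given by
Proposition~\ref{prop:structure}, and its minimum by
Proposition~\ref{prop:minimum}.  In ranks $20$ and $28$, the right side of
\eqref{eq:bound} is $6$ and $8$, so both lattices are extremal.
\end{proof}

\end{document}
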